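# A short proof of the boundedness and instability theorem for Hilbert–Schmidt geodesics on SL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosevear, Sottile and Wong proved that SL(2m), with the Hilbert–Schmidt metric, carries a large family of bounded geodesics, and that its unbounded swirling and shear geodesics are unstable. We give a short proof. Boundedness follows from uniqueness of geodesics and the Cauchy–Schwarz inequality, and it holds without their block-diagonal hypothesis. The remaining assertions follow from one scalar Newton equation. We also shorten their two classification proofs, and show by explicit examples that both of their concluding conjectures are false.

## 1. Known results and what is new

Give SL(n) = SL(n,ℝ) the Riemannian metric induced by the Euclidean norm $|X|^2=\operatorname{tr}X^TX$ on matrices. Its geodesics describe affine motions of a ball of incompressible ideal fluid. For $n=3$ this is the problem of Dirichlet and Riemann without gravity (see [FL]).

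Sideris [S] studied the case $n=3$ and analysed its unbounded swirling and shear flows. Roberts, Shkoller and Sideris [RSS] classified the geodesics for $n=2$. Rosevear, Sottile and Wong [RSW] treated general $n$.

For a geodesic $A:\mathbb R\to \mathrm{SL}(n)$, put
$$G=A^TA,\qquad P=A^TA',\qquad \zeta=P-P^T,\qquad E=|A'|^2 .$$
Thus $2P=G'+\zeta$. Both $E$ and $\zeta$ are constant in time, as we recall in §2. The variables $(\beta,\omega,\zeta)$ of [RSW] are $(G^{-1},G',\zeta)$. Write $Z=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.

We say that $A$ has *two-block data* if, for a splitting $\mathbb R^n=\mathbb R^p\oplus\mathbb R^q$ with $p,q\ge1$, the matrices $G(0)$ and $G'(0)$ act as scalars on each summand, and
$$\zeta=\zeta_1\oplus\zeta_2,\qquad \zeta_1^T\zeta_1=4k^2I_p,\qquad \zeta_2^T\zeta_2=4\ell^2I_q,\qquad k,\ell\ge0 .$$

The main result of [RSW] is stated there in several pieces, which we collect in one theorem.

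**Theorem A** (Rosevear–Sottile–Wong). *Let $A$ be a geodesic of* SL(n).

**(a) Boundedness.** *Suppose that $n=2m$ and*
$$G(0)=\bigoplus_{i=1}^m g_iI_2,\qquad G'(0)=\bigoplus_{i=1}^m w_iI_2,\qquad \zeta=\bigoplus_{i=1}^m z_iZ,$$
*with every $z_i\neq0$. Then $A$ is bounded.*

**(b) Pulsating, swirling and shear flows.** *If $A$ has two-block data, then $G(t)=r(t)^2I_p\oplus s(t)^2I_q$ for all $t$, where $r,s>0$ and $r^ps^q=1$. Moreover:*

1. *If $k,\ell>0$, then $G$ is periodic (possibly constant), so $A$ is bounded.*
2. *If $k>0=\ell$, then $r(t)\to\infty$ as $t\to\pm\infty$.*
3. *If $k=\ell=0$ and $A$ is not constant, then $r$ is a strictly monotone bijection $\mathbb R\to(0,\infty)$.*

**(c) Instability.** *Suppose that $p$ and $q$ are even. Then each unbounded geodesic in* (b2) *or* (b3) *can be turned into a bounded geodesic of type* (b1) *by an arbitrarily small change of $A'(0)$.*

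In [RSW], part (a) is Theorem 5.6 and part (b1) is Proposition 5.7. Parts (b2) and (b3) are Theorem 5.9, with $p=2m_0$ and $b(t)=-2p\log r(t)$. Part (c) is the conclusion drawn after that theorem. As there, periodicity refers to $(\beta,\omega,\zeta)$.

The only earlier proof I know is the one in [RSW]. It derives a first-order matrix system with an explicit Lagrange multiplier. It then expands each $2\times2$ block in a basis and computes eight product and trace formulas. Boundedness comes from a coercivity estimate for the expanded energy. Part (b) comes from separate analyses of two reduced Hamiltonians.

**The main contribution of this paper is the proof of Theorem A in §§2–3.** It replaces the block computations by a symmetry argument, never computes the multiplier, and treats all cases of (b) with one equation. It uses no result of [RSW]. It also proves the following stronger form of (a).

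**Theorem B.** *Let $A$ be a geodesic with $\zeta$ invertible. Let $\sigma$ be the least singular value of $\zeta$, and let $J=\zeta(\zeta^T\zeta)^{-1/2}$ be its orthogonal polar factor. If $J$ commutes with $G(0)$ and $G'(0)$, then for all $t$ every singular value of $A(t)$ lies in*
$$[\delta,\ \delta^{1-n}],\qquad \delta=\sigma/\sqrt{2E}.$$

Theorem A(a) follows at once, since there $J=\bigoplus_i\operatorname{sgn}(z_i)Z$.

Sections 4 and 5 are not needed for Theorems A and B. They contain the classification proofs and the counterexamples.

The tools are classical. One is the principle behind the fact that fixed sets of isometries are totally geodesic, which [RSW] applies to transposition. The other is reduction to an effective potential, as in the central force problem [A, Chapter 2]; [RSW] also points out this analogy.

## 2. Boundedness

The hypersurface SL(n) is closed in the space of matrices, so it is complete. Its normal at $A$ is the gradient $A^{-T}$ of the determinant. Hence a curve in SL(n) is a geodesic if and only if
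$$A^TA''=\lambda I\quad\text{for some scalar function }\lambda(t). \tag{1}$$
Equivalently,
$$P'=A'^TA'+\lambda I. \tag{2}$$
The right side is symmetric, so $\zeta$ is constant. Geodesics have constant speed, so $E$ is constant.

**Lemma.** *If an orthogonal matrix $Q$ commutes with $G(0)$, $G'(0)$ and $\zeta$, then it commutes with $G(t)$ for all $t$.*

*Proof.* The matrix $K=A(0)QA(0)^{-1}$ is orthogonal, because $Q^TG(0)Q=G(0)$. Also $\det K=\det Q$, so $X\mapsto K^{-1}XQ$ is an isometry of SL(n). This linear map fixes $A(0)$ and $A'(0)=A(0)G(0)^{-1}P(0)$. By uniqueness of geodesics it fixes every $A(t)$. Thus $A(t)Q=KA(t)$, which gives $Q^TG(t)Q=G(t)$. ∎

**Proof of Theorem B.** Since $\zeta$ is skew, $J$ is skew and commutes with $\zeta$. By the Lemma, $|AJv|=|Av|$ for every vector $v$ at all times. If $|v|=1$, then $v$ and $Jv$ are orthonormal, and
$$
\begin{aligned}
\sigma\le\langle\zeta v,Jv\rangle
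&=\langle A'v,AJv\rangle-\langle Av,A'Jv\rangle\\
&\le\big(|A'v|+|A'Jv|\big)\,|Av|\ \le\ \sqrt{2E}\,|Av| .
\end{aligned}
$$
So every singular value of $A(t)$ is at least $\delta$. Their product is $1$, so each is at most $\delta^{1-n}$. ∎

**Remark.** Fix an invertible $\zeta$ in dimension $2m$. The complex structure $J$ identifies the pairs $(G(0),G'(0))$ allowed in Theorem B with pairs of Hermitian $m\times m$ matrices satisfying $G>0$, $\det G=1$ and $\operatorname{tr}G^{-1}G'=0$. Every such pair occurs: take
$$A(0)=G^{1/2},\qquad A'(0)=\tfrac12G^{-1/2}(G'+\zeta).$$
This gives $2m^2-2$ parameters, compared with $2m-2$ in Theorem A(a). For $m\ge2$ the matrices $G(0)$ and $G'(0)$ need not commute. When they do not, no orthogonal change of basis puts them in the form required by (a).

## 3. Two-block geodesics and instability

**Proof of Theorem A(b).** Apply the Lemma to all $Q=Q_1\oplus Q_2$ with $Q_i$ orthogonal and commuting with $\zeta_i$. Each $\zeta_i$ is zero or a multiple of an orthogonal complex structure. So $Q_i$ ranges over a full orthogonal or unitary group, which is transitive on the unit sphere of its summand.

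Taking $Q=I_p\oplus(-I_q)$ shows that $G(t)$ is block diagonal. By transitivity, the quadratic form of each block is constant on the unit sphere. Hence $G=r^2I_p\oplus s^2I_q$, and $\det A=1$ gives $r^ps^q=1$.

On the first block, $P=rr'I+\zeta_1/2$, so $A'^TA'=P^TG^{-1}P$ equals $(r'^2+k^2/r^2)I$ there. The second block is analogous. Thus (2) reads
$$r''=\frac{k^2}{r^3}+\frac\lambda r,\qquad s''=\frac{\ell^2}{s^3}+\frac\lambda s. \tag{3}$$

Parametrize the curve $r^ps^q=1$ by its arclength $x$ in the metric $p\,dr^2+q\,ds^2$, with $r_x>0$. Both ends have infinite length, so $x\mapsto r$ is an increasing bijection $\mathbb R\to(0,\infty)$. We have
$$pr_x^2+qs_x^2=1,\qquad pr_x/r+qs_x/s=0.$$
Take the tangential component of (3): multiply the equations by $pr_x$ and $qs_x$, and add. The multiplier cancels, leaving Newton's equation
$$x''=-V_x=\frac{pr_x}{r}\Big(\frac{k^2}{r^2}-\frac{\ell^2}{s^2}\Big),\qquad V=\frac{pk^2}{2r^2}+\frac{q\ell^2}{2s^2}. \tag{4}$$
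The trace of $A'^TA'$ gives $x'^2+2V=E$.

1. Let $k,\ell>0$. Then $V\to\infty$ at both ends. It has exactly one critical point, since $k^2/r^2-\ell^2/s^2$ is strictly decreasing in $x$. So the level set $x'^2+2V=E$ is either the equilibrium or a closed curve containing no equilibrium. In both cases $x(t)$ is periodic.

2. Let $k>0=\ell$. Then $x(t)$ is convex by (4), and it is bounded below because $2V\le E$. Suppose it did not tend to $+\infty$ in one time direction. By convexity it would stay in a compact interval on that half-line. There (4) gives $x''\ge c>0$, which is impossible for a bounded function. Hence $x\to+\infty$, and so $r\to\infty$, in both time directions.

3. Let $k=\ell=0$. Then $x''=0$ and $x'^2=E>0$, so $x$ is a nonconstant affine function of $t$. ∎

**Proof of Theorem A(c).** As $p$ and $q$ are even, we can write $\zeta=2kJ_1\oplus2\ell J_2$ with $J_1,J_2$ skew and orthogonal. (If a coefficient is zero, choose any such $J_i$.) For $\varepsilon>0$, add to $A'(0)$ the tangent vector $\varepsilon A(0)(J_1\oplus J_2)$.

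This adds the skew matrix $\varepsilon\big(r(0)^2J_1\oplus s(0)^2J_2\big)$ to $P(0)$. So $G(0)$ and $G'(0)$ are unchanged, while $k$ and $\ell$ become $k+\varepsilon r(0)^2$ and $\ell+\varepsilon s(0)^2$. Both are positive, and (b1) applies. ∎

This completes the proof of Theorem A.

## 4. The two classification theorems

The other two classifications announced in the abstract of [RSW] also become short when the multiplier is left uncomputed.

**Proposition C** ([RSW, Theorem 4.4]). *Let $B\in\mathrm{SL}(n)$ and $\operatorname{tr}C=0$. The curve $A=Be^{tC}$ is a geodesic if and only if either*

- *$C^2=0$, or*
- *$C$ is skew and $C^2=\kappa(B^TB)^{-1}$ for some $\kappa\ne0$.*

*In the second case $n$ is even.*

*Proof.* We have $A^TA''=e^{tC^T}(B^TBC^2)e^{tC}$. At $t=0$, condition (1) says that $B^TBC^2=\kappa I$ for some $\kappa$. Given this, $A^TA''=\kappa\,e^{tC^T}e^{tC}$.

If $\kappa=0$, which means $C^2=0$, then (1) holds. If $\kappa\neq0$, then (1) holds exactly when $e^{tC^T}e^{tC}$ is always scalar. This matrix is positive definite with determinant $1$, so it is scalar only when it equals $I$. That holds for all $t$ exactly when $C$ is skew. Finally, an invertible skew matrix has even size. ∎

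**Proposition D** ([RSS]; [RSW, Theorem 2.30]). *A nonconstant bounded geodesic of* SL(2) *lies in* SO(2).

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$ and write $Av=av+b\bar v$. Then $|A|^2=2(|a|^2+|b|^2)$, and SL(2) is the quadric $|a|^2-|b|^2=1$. Its normal is $(a,-b)$, so $a''=\lambda a$ and $b''=-\lambda b$ with $\lambda$ real. The function $f=|b|^2=|a|^2-1$ therefore satisfies
$$\tfrac12f''=|a'|^2+\lambda|a|^2=|b'|^2-\lambda|b|^2 .$$
Eliminating $\lambda$ gives
$$\tfrac12(|a|^2+|b|^2)f''=|ba'|^2+|ab'|^2 .$$
So $f$ is convex. Being bounded on $\mathbb R$, it is constant, and hence $ab'=ba'=0$. Since $|a|\ge1$, we get $b'=0$. The speed is nonzero, so $a'\ne0$, and therefore $b=0$. ∎

## 5. Counterexamples to the two conjectures

Conjecture 6.1 of [RSW] states that SL(n) has no (nonconstant) bounded geodesic when $n$ is odd. Conjecture 6.2 states that every geodesic of constant norm has the form $Be^{tC}$.

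**Proposition E.** *For every $n\ge3$ there is a geodesic of* SL(n) *of constant norm that is not of the form $Be^{tC}$. For odd $n$ it can be chosen closed.*

*Proof.* By Proposition C, a bounded geodesic $Be^{tC}$ has constant $G$. Indeed, either $C=0$, or $C$ is skew and commutes with $B^TB=\kappa C^{-2}$.

It therefore suffices to find a matrix curve $F$ with constant norm, constant positive determinant and nonconstant $F^TF$, such that $F^TF''=-\mu I$ for a constant $\mu>0$. By (1), a constant multiple of $F$ is then the required geodesic. These properties pass from $F$ to $F\oplus\sqrt\mu\,e^{tZ}$, and so does $2\pi$-periodicity. So we need only treat $n=3$ and $n=4$.

For $n=3$, let $\Omega=Z\oplus0$ and
$$S=\begin{pmatrix}1&0&0\\0&0&\sqrt2\\0&\sqrt2&2\end{pmatrix},
\qquad\text{so that}\qquad
[\Omega,[\Omega,S]]=\begin{pmatrix}-2&0&0\\0&2&-\sqrt2\\0&-\sqrt2&0\end{pmatrix}=-2S^{-1}.$$
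The curve $F=-e^{t\Omega}Se^{-t\Omega}$ is $2\pi$-periodic, has constant norm and determinant $2$, and satisfies $F^TF''=-2I$. The $(2,3)$ entry of $F^TF$ is $2\sqrt2\cos t$, which is not constant.

For $n=4$, identify $\mathbb R^4$ with $\mathbb C^2$, so that transposition becomes the adjoint. Let $\rho=1+\sqrt2$, so that $\rho-\rho^{-1}=2$, and put
$$F=\begin{pmatrix}2e^{it}&\rho^{-1}e^{i\rho t}\\-\rho e^{-it/\rho}&2e^{it}\end{pmatrix},
\qquad\text{so that}\qquad
F''=-\begin{pmatrix}2e^{it}&\rho e^{i\rho t}\\-\rho^{-1}e^{-it/\rho}&2e^{it}\end{pmatrix}.$$
Multiplying gives $F^*F''=-5I$. The norm of $F$ is constant, and its real determinant is $|5e^{2it}|^2=25$. The $(1,2)$ entry of $F^*F$ is $-4e^{i\sqrt2t}$, which is not constant. ∎

The three-dimensional example comes from Riemann's ansatz $e^{t\Omega_1}Be^{-t\Omega_2}$ for steady ellipsoids (see [C, FL]), with gravity set to zero. Motions of a fluid ellipsoid were also studied by Lavrent'eva [L1, L2], whose papers I have not been able to consult. I therefore claim no priority for this example as a fluid motion. Both examples have $\lambda<0$, so they are consistent with the theorem of [S, RSW] that positive pressure forces unboundedness.
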